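\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,vmargin=3cm,hmargin=2.2cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HR}{H_{\rm Rabi}^{\epsilon}}
\DeclareMathOperator{\Ht}{Ht}

\title{Simultaneous level crossings in asymmetric quantum Rabi models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how many degenerate eigenvalues a single asymmetric quantum Rabi Hamiltonian can have. We prove that for each coupling strength $g>0$ there is at most one, apart from finitely many pairs $(\Delta,\epsilon)$ of level splitting and bias. More strongly, only finitely many Hamiltonians whose coupling has bounded Weil height possess two degenerate eigenvalues, and none with transcendental coupling does. The number of degenerate eigenvalues is bounded polynomially in the height of $g$, uniformly in $\Delta$ and $\epsilon$. The proof shows that the energy of a level crossing is asymptotically determined by the Galois conjugates of $\Delta^2$. This forces two crossings to be close, whereas the monodromy of the confluent Heun equation keeps them apart.

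\medskip\noindent
{\bf 2020 Mathematics Subject Classification:} {\it Primary} 34L40, {\it Secondary} 81Q10, 11G50, 34M60.

\medskip\noindent
{\bf Keywords and phrases:} quantum Rabi models, level crossings, constraint polynomials, confluent Heun equations, heights.
\end{abstract}

%=====================================================
\section{Introduction}
%=====================================================

The quantum Rabi model describes a two-level system coupled to one bosonic mode. With the frequency of the mode normalized to $1$, its asymmetric version has the Hamiltonian
\begin{equation}
\HR=a^\dag a+\Delta\sigma_z+g\sigma_x(a^\dag+a)+\epsilon\sigma_x .
\end{equation}
Here $[a,a^\dag]=1$, $\sigma_x$ and $\sigma_z$ are Pauli matrices, $g>0$ is the coupling strength, $2\Delta>0$ is the level splitting and $\epsilon\in\R$ is the bias. An eigenvalue is called \emph{degenerate} if it is not simple. Degenerate eigenvalues are the level crossings of the spectral graph.

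For $\epsilon=0$ the crossings were described by Ku\'s \cite{Kus} through constraint polynomials. A non-zero bias destroys the parity symmetry, but Braak \cite{Braak} and Li and Batchelor \cite{LB} observed that crossings return at half-integer bias. Wakayama \cite{W} proved this for $\epsilon=\frac12$ and conjectured a divisibility of constraint polynomials which gives it for all $\epsilon\in\frac12\Z$. Kimoto, Reyes-Bustos and Wakayama \cite{KRW} proved the conjecture and showed that there are no other degeneracies. The hidden symmetry behind these crossings is studied in \cite{MBB,RBW,KD,Li}.

These results tell us, for one level at a time, on which curve in the $(g,\Delta)$-plane that level is degenerate. They do not tell us how many of the curves pass through one point. The closest earlier work on this question is that of Kumar and Rudnick \cite{KR}, for $\epsilon=0$. They proved that the union of the curves is dense and constructed infinitely many $(g,\Delta)$ with two degenerate eigenvalues. They also recorded the belief that the number of degenerate eigenvalues is finite for each fixed $(g,\Delta)$, and they considered three to be unlikely.

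In the present paper we fix only the coupling strength, and we determine the sharp bound up to finitely many exceptions (Theorem \ref{Northcott}).
\begin{quote}\itshape
For every $g>0$, the Hamiltonian $\HR$ has at most one degenerate eigenvalue, except for finitely many pairs $(\Delta,\epsilon)$. There are no exceptions if $g$ is transcendental. The total number of exceptional triples $(g,\Delta,\epsilon)$ remains finite when $g$ runs through all algebraic numbers of bounded height, of any degree.
\end{quote}
For every $g$, one degenerate eigenvalue occurs for infinitely many $(\Delta,\epsilon)$, and exceptions do exist (Remark \ref{Sharp}). The statement follows from the effective Theorem \ref{Main}. There we bound the number of degenerate eigenvalues by $K=(2\Ht(4g^2))^C$ for all $\Delta$ and $\epsilon$, where $\Ht$ is the multiplicative Weil height and $C$ is absolute. We also show that there are at most four as soon as one of them satisfies $\lambda+g^2+|\epsilon|>K$. We do not obtain a bound independent of $g$.

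The argument is as follows. A crossing yields a monic polynomial solution $f$ of a confluent Heun equation (\S2). We estimate $f(0)f(1)$ from both sides at every place of the field $\Q(g^2,\Delta^2)$. By the product formula, the energy of the crossing is then asymptotic to an average over the conjugates of $\Delta^2$ (\S3 and \S4). Hence two high crossings of one Hamiltonian have almost the same energy. In \S5 we show that this is incompatible with trivial monodromy for a suitable conjugate of the parameters.

Several tools are classical. The construction of a second solution in Lemma \ref{Partner} goes back to Heine and Stieltjes (see also \cite{MV}). The Gauss norm estimates belong to Dwork's theory \cite{DGS}, and iteration on shrinking complex domains is a device from averaging theory \cite{N}. For arithmetic approaches to the analogous question of common roots of Legendre polynomials, see \cite{KM,Deng}.

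Unless otherwise stated, all implied constants are absolute and effectively computable.

%=====================================================
\section{Confluent Heun picture of the degenerate eigenstates}
%=====================================================

In this section we recall the description of the degenerate spectrum, with proofs in the form needed later. Conjugation by $(-1)^{a^\dag a}\sigma_z$ changes the sign of $\epsilon$, so we assume $\epsilon\ge0$.

In the Bargmann space of entire functions, $a^\dag=z$ and $a=d/dz$. For an eigenvector $(\psi_1,\psi_2)$ with eigenvalue $\lambda$, write $\psi_1+\psi_2=e^{-gz}\phi(t)$ and $\psi_1-\psi_2=\Delta e^{-gz}\chi(t)$, where $t=(z+g)/2g$. Put
\[
x=4g^2,\quad y=\Delta^2,\quad \ell=2\epsilon,\quad N=\lambda+g^2-\epsilon,\quad M=N+\ell .
\]
The eigenvalue equation becomes
\begin{equation}\label{S}
t\phi'=N\phi-y\chi,\qquad (t-1)\chi'=\big(M+x(t-1)\big)\chi-\phi .
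\end{equation}
Eliminating $\phi$, we obtain the confluent Heun equation $\mathcal L\chi=y\chi$, where
\begin{equation}\label{Heun}
\mathcal L=t(t-1)\frac{d^2}{dt^2}-\big\{xt(t-1)+N(t-1)+(M-1)t\big\}\frac{d}{dt}+(N-1)xt+N(M-x).
\end{equation}
Its exponents are $0,N+1$ at $t=0$ and $0,M$ at $t=1$. For $\chi=\sum_{n\ge0}c_nt^n$ the equation reads
\begin{equation}\label{Rec0}
(N-n)\big\{(n+1)c_{n+1}+(M-n-x)c_n+xc_{n-1}\big\}=yc_n ,
\end{equation}
and for $\chi=\sum_{n\ge0}c_n(t-1)^n$ it reads
\begin{equation}\label{Rec1}
(n+1)(M-1-n)c_{n+1}=\big\{(N-n)(M-n)-(n+1)x-y\big\}c_n+(N-n)xc_{n-1}.
\end{equation}

Let $N$ be a positive integer. The \emph{constraint polynomial} $P^{(N,\ell/2)}_N(x,y)$ is the term $P_N$ of the sequence defined by $P_{-1}=0$, $P_0=1$ and
\[
P_k=\big(kx+y-k(k+\ell)\big)P_{k-1}-k(k-1)(N-k+1)xP_{k-2}.
\]
It is monic in $y$. By \eqref{Rec0}, the polynomial $f=\sum_{k=1}^Nu_kt^{N-k}$ satisfies $\mathcal Lf=yf$ if and only if
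\begin{equation}\label{Rec}
xu_{k+1}+(N-k+1)u_{k-1}=d_ku_k\quad(1\le k\le N),\qquad d_k:=\frac yk+x-k-\ell,
\end{equation}
with $u_0=u_{N+1}=0$. This gives $u_{k+1}=u_1P_k/(k!\,x^k)$. Hence, for $x\neq0$, a non-zero solution of degree less than $N$ exists exactly when $P^{(N,\ell/2)}_N(x,y)=0$. We then normalize $f$ by $u_1=1$.

Since we shall take Galois conjugates, we allow complex parameters. We call $(x,y;N,\ell)$ a \emph{crossing} if
\[
x,y\in\C^\times,\qquad N\in\Z_{>0},\qquad \ell\in\Z_{\ge0},\qquad P^{(N,\ell/2)}_N(x,y)=0 .
\]

\begin{lem}\label{Partner}
For a crossing we have $f(0)f(1)\ne0$, and there is a monic polynomial $q$ of degree $M$ over $\Q(x,y)$ such that
\begin{equation}\label{Wr}
\Big(e^{xt}\frac qf\Big)'=xe^{xt}\,\frac{t^N(t-1)^{M-1}}{f^2}.
\end{equation}
All solutions of \eqref{S} are entire functions of exponential type.
\end{lem}
\begin{proof}
The degree $N-1$ of $f$ is smaller than both non-zero exponents, so $f(0)f(1)\neq0$. The zeros $t_i$ of $f$ are therefore ordinary points of the equation, and they are simple. Put $W=xe^{xt}t^N(t-1)^{M-1}$. By \eqref{Heun}, $f''/f'=W'/W$ at each $t_i$, which says that $W/f^2$ has no residues.

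Choose constants $\gamma_i$ so that $W/f^2-\big(e^{xt}\sum\gamma_i/(t-t_i)\big)'$ has no double poles. Having no residues either, this function is $e^{xt}$ times a polynomial, and it has a primitive of the same form. This gives a polynomial $q$ satisfying \eqref{Wr}. It is the unique polynomial solution of
\[
f(q'+xq)-f'q=xt^N(t-1)^{M-1},
\]
so it is defined over $\Q(x,y)$ and is monic of degree $M$. By reduction of order, $e^{xt}q$ is a second solution of $\mathcal L\chi=y\chi$. Finally, $\phi$ is recovered from $\chi$ by the second equation of \eqref{S}.
\end{proof}

\begin{prop}[\cite{Kus,W,KRW}]\label{Deg}
Let $g,\Delta>0$ and $\epsilon\ge0$. Then $\lambda$ is a degenerate eigenvalue of $\HR$ if and only if $(x,y;N,\ell)$ is a crossing.
\end{prop}
\begin{proof}
Functions of exponential type lie in the Bargmann space, so the condition is sufficient by Lemma \ref{Partner}.

Conversely, suppose that \eqref{S} has two independent entire solutions. Their determinant is a non-zero multiple of $e^{xt}t^N(t-1)^M$, whence $N,M\in\Z_{\ge0}$. By \eqref{Rec0}, a power series solution at $t=0$ is determined by $c_0$ and $c_{N+1}$, and it satisfies $c_N=0$. Thus some solution has $c_0\ne0$, and $N\ge1$. Its truncation $\sum_{n<N}c_nt^n$ is a non-zero solution of \eqref{Rec0}, so the constraint polynomial vanishes.
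\end{proof}

We close the section with the case of transcendental coupling. The tridiagonal form used in the proof is a version of a determinant expression in \cite{KRW}.

\begin{lem}\label{Trans}
Let $x$ be transcendental and $y\in\C$. Then $P^{(N,\ell/2)}_N(x,y)=0$ for at most one pair $(N,\ell)\in\Z_{>0}\times\Z_{\ge0}$. In particular, two distinct constraint polynomials with such indices have only finitely many common zeros in $\C^2$.
\end{lem}
\begin{proof}
In the basis $v_k=t^{N-k}(t-1)^{k-1}$ $(1\le k\le N)$ of the polynomials of degree less than $N$, we have
\[
\mathcal Lv_k=k(N+M+1-2k-x)v_k-(k+1)(N-k)v_{k+1}-(k-1)(M-k+1)v_{k-1}.
\]
The coefficient of $x$ is diagonal with distinct entries. Hence the eigenvalues lie in $\Q((1/x))$, and second order perturbation theory gives them as
\[
-kx+k(N+M+1-2k)+\frac{\pi_k-\pi_{k-1}}{x}+\cdots,\qquad \pi_k=k(k+1)(N-k)(M-k).
\]
If $y$ is a root, embed $\Q(x,y)$ over $\Q(x)$ into an algebraic closure of $\Q((1/x))$. The first two coefficients of $y$ determine $k$ and $N+M$. The third is $2kNM$ plus a polynomial in $k$ and $N+M$, so it determines $NM$. Since $N\le M$, the first assertion follows.

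The constraint polynomials are monic in $y$, so a common component of two of them would contain a point with transcendental $x$. This proves the second assertion.
\end{proof}

%=====================================================
\section{Archimedean size of the polynomial solution}
%=====================================================

Fix a crossing $(x,y;N,\ell)$. We put $X=|x|$, $Y=|y|$ and
\[
T=\max(X,X^{-1}),\qquad \alpha=\sqrt{N/X},\qquad \rho=X+2\sqrt{NX},\qquad \|f\|=\sum_{k=1}^N|u_k|\ge1 .
\]
The size of $f$ is governed by the number $j>0$ defined by
\begin{equation}\label{j}
j(j+\ell)=|y| .
\end{equation}
Notice that $j$ does not depend on $N$. The numbers
\[
\delta_k:=k+\ell-Y/k=(k-j)(k+j+\ell)/k
\]
have the sign of $k-j$ and satisfy
\begin{equation}\label{delta}
|\delta_k|\ge|k-j|,\qquad \delta_{k+1}\ge\delta_k+1,\qquad |d_k|\ge|\delta_k|-X .
\end{equation}

\begin{lem}\label{Gersh}
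There is $k\in\{1,\dots,N\}$ with $|y-k(k+\ell)|\le k\rho$ and $|j-k|\le\rho$. In particular, $j\le N+\rho$ and $Y\le N(M+\rho)$.
\end{lem}
\begin{proof}
Choose $k$ maximizing $|u_k|\alpha^{-k}$. Then \eqref{Rec} gives $|d_k|\le X\alpha+N/\alpha=2\sqrt{NX}$. Now use the definition of $d_k$ and \eqref{delta}.
\end{proof}

\begin{lem}\label{Size}
Put $\mu=\max(1,Y/(NX))$ and $Q=NM+2NX+Y$.
\begin{enumerate}
\item $\|f\|\le(13e)^N\mu^{\min(N,\,j+\rho)}$.
\item If $n$ is an integer with $1\le n\le j-\rho$, then $\|f\|\ge(n-1)!\,X^{1-n}$.
\item For $c=0,1$ we have $2^{-N}(N-1)!^2Q^{1-N}\|f\|\le|f(c)|\le\|f\|$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $k_0$ be the number of $k\in\{1,\dots,N\}$ with $\delta_k<\rho$. By \eqref{delta} these are $k=1,\dots,k_0$, and $k_0\le\min(N,j+\rho)$.

For $k_0<k\le N$ we have $|d_k|\ge2\sqrt{NX}+k-k_0-1$. If $|u_{k+1}|\le\alpha|u_k|$, as is the case for $k=N$, then \eqref{Rec} yields
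\[
\big(\sqrt{NX}+k-k_0-1\big)|u_k|\le(N-k+1)|u_{k-1}|,
\]
and in particular $|u_k|\le\alpha|u_{k-1}|$. By descending induction the displayed inequality holds for all these $k$. If $k_0<N$, it follows that
\begin{equation}\label{Tail}
|u_{k_0+1+i}|\le\binom{N-k_0-1}{i}|u_{k_0+1}|,\qquad\text{so}\qquad \sum_{k>k_0}|u_k|\le2^{N-k_0-1}|u_{k_0+1}| .
\end{equation}

For $k\le k_0$ we have $|d_k|\le X+2Y/k+\delta_k\le2(X+Y/k+\sqrt{NX})$. Put $A_k=\max(|u_k|,\alpha|u_{k-1}|)$ and $\tau=\mu N/k$, so that $\tau\ge1$ and $\tau\ge Y/(kX)$. Then \eqref{Rec} gives
\[
A_{k+1}\le(2+2\tau+3\alpha)A_k .
\]
The inequality $\delta_k<\rho$ implies $k/X<1+\tau+2\alpha$. Hence $\alpha^2=(N/k)(k/X)<2\tau(\tau+\alpha)$, which forces $\alpha<3\tau$. Thus $A_{k+1}\le13\tau A_k$. As $A_1=1$, we obtain
\[
|u_{k+1}|\le(13\mu N)^k/k!\qquad(0\le k\le k_0).
\]
Together with \eqref{Tail}, this gives $\|f\|\le13^N\mu^{k_0}\sum_kN^k/k!$, as required.

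(2) By Lemma \ref{Gersh}, $n\le N$. For $k\le n$, \eqref{delta} gives $|d_k|\ge n-k+2\sqrt{NX}$. If $\alpha|u_{k-1}|\le|u_k|$, as is the case for $k=1$, then \eqref{Rec} yields
\[
X|u_{k+1}|\ge\big(n-k+\sqrt{NX}\big)|u_k|,
\]
and in particular $\alpha|u_k|\le|u_{k+1}|$. By induction, $|u_n|\ge(n-1)!\,X^{1-n}$.

(3) The upper bound is clear. Let $c_n$ be the Taylor coefficients of $f$ at $c$. By \eqref{Rec0} or \eqref{Rec1}, and since $M\ge N$,
\[
|c_{n+1}|\le\frac{Q}{(n+1)(N-1-n)}\max(|c_n|,|c_{n-1}|)\qquad(0\le n\le N-2).
\]
Each of these fractions is at least $1$. Hence $\max|c_n|\le|f(c)|\,Q^{N-1}/(N-1)!^2$. It remains to note that $\|f\|\le\sum2^n|c_n|\le2^N\max|c_n|$.
\end{proof}

\begin{prop}\label{Arch}
Let $L\ge\max(M,2)$ and $c\in\{0,1\}$. Then
\[
\log|f(c)|=\min(j,L)\log L+O\big(L(1+\log T)\big).
\]
\end{prop}
\begin{proof}
Write $\mathcal E=L(1+\log T)$. Suppose first that $X\ge\sqrt L$, so that $L\log L=O(\mathcal E)$. Lemma \ref{Gersh} gives $\mu\le4L$ and $Q\le7L^2X$. By Lemma \ref{Size} (1) and (3), $\log|f(c)|=O(\mathcal E)$, which proves the assertion in this case.

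Suppose next that $X<\sqrt L$. Then $\rho\le3L^{3/4}$, and so $\rho\log L=O(L)$. Lemma \ref{Gersh} gives $Y\le4NL$, $Q\le7L^2$ and $0\le j-\min(j,L)\le\rho$. We use the inequality $n!\ge L^ne^{-L}$, valid for all $n\ge0$. With it, Lemma \ref{Size} (3) shows that
\[
\log|f(c)|=\log\|f\|+O(L).
\]
Since $\mu\le4LT$, part (1) gives $\log\|f\|\le j\log L+O(\mathcal E)$. The opposite inequality follows from part (2) with $n=\lfloor j-\rho\rfloor$ if $j-\rho\ge1$, and from $\|f\|\ge1$ otherwise.
\end{proof}

%=====================================================
\section{Arithmetic approach to the level crossings}
%=====================================================

Let $(x,y;N,\ell)$ be a crossing with $x$ algebraic. Then $F=\Q(x,y)$ is a number field, and
\[
\Theta:=f(0)f(1)\in F^\times .
\]

\subsection{$p$-adic size of the polynomial solution}

\begin{prop}\label{Padic}
Let $|\cdot|$ be a non-archimedean absolute value on $F$ with $|p|=1/p$ for a prime $p$. Put $T=\max(|x|,|x|^{-1})$ and let $L\ge M$. If $p>L+1$, then $\big|\log|\Theta|\big|\le2L\log T$. If $p\le L+1$, then
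\[
\Big|\log|\Theta|+\frac Np\log p\Big|\le2L\log T+\Big(3+\frac{2L+1}{p(p-1)}\Big)\log p .
\]
\end{prop}
\begin{proof}
Define
\[
(s,\kappa,\kappa')=\begin{cases}(1,\,1,\,1)&(p>L+1),\\ \big(p^{-1/p},\,p,\,p^{1/(p(p-1))}\big)&(p\le L+1).\end{cases}
\]
From $\lfloor n/p\rfloor+\lfloor n/p^2\rfloor\le\operatorname{ord}_p(n!)\le n/(p-1)$ we get
\begin{equation}\label{Fact}
|n!|s^{-n}\le\kappa\quad(n\ge0),\qquad\lim_{n\to\infty}|n!|s^{-n}=0,\qquad s^n/|n!|\le(\kappa')^n\quad(0\le n\le L+1).
\end{equation}
Put $r=s/|x|$ and $\bar r=\max(1,r)$. Then $r\le sT$ and $\bar r\le T$. For $c=0,1$ consider the Gauss norm $\big|\sum b_n(t-c)^n\big|_c=\max|b_n|r^n$. It is multiplicative and extends to $F(t)$. For $U\in F(t)$ we have
\[
|U^{(n)}|_c\le|n!|\,r^{-n}|U|_c .
\]
This is clear for polynomials, and it follows for quotients by the Leibniz rule and induction on $n$.

Take $U=q/f$ and $V=t^N(t-1)^{M-1}/f^2$. Equation \eqref{Wr} says that $U=V-U'/x$. Iterating, we find
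\[
U=\sum_{n<m}(-x)^{-n}V^{(n)}+(-x)^{-m}U^{(m)}.
\]
Letting $m\to\infty$ and using \eqref{Fact}, we obtain $|U|_c\le\kappa|V|_c$, that is, $|fq|_c\le\kappa|t^N(t-1)^{M-1}|_c$. Therefore
\[
|fq|_0\,|fq|_1\le\kappa^2(r\bar r)^{N+M-1}.
\]
For any $b$ in a valued algebraic closure of $F$, one of $|b|$ and $|b-1|$ is at least $1$, so that $|t-b|_0|t-b|_1\ge r\bar r$. Applying this to the linear factors of the monic polynomials $q$ and $f$ in turn, we get
\begin{equation}\label{Gauss}
|f|_0|f|_1\le\kappa^2(r\bar r)^{N-1},\qquad|q|_0|q|_1\le\kappa^2(r\bar r)^M .
\end{equation}
The first inequality gives
\begin{equation}\label{Up}
|\Theta|\le\kappa^2s^{N-1}T^{2L}.
\end{equation}

For the lower bound, integrate \eqref{Wr} as a formal power series at $t=0$ and multiply by $f$. Do the same at $t=1$, with $e^{x(t-1)}$ in place of $e^{xt}$. The results are
\begin{align*}
e^{xt}q&=\frac{q(0)}{f(0)}f+\frac{(-1)^{M-1}x}{(N+1)f(0)}\,t^{N+1}+\cdots,\\
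e^{x(t-1)}q&=\frac{q(1)}{f(1)}f+\frac{x}{Mf(1)}\,(t-1)^M+\cdots.
\end{align*}
Since $\deg f<\min(N+1,M)$, the multiples of $f$ do not contribute to the displayed powers. Estimating the corresponding coefficients of the left-hand sides by \eqref{Fact}, we obtain
\[
|x/f(0)|\le|q|_0\,(\kappa'/r)^{N+1},\qquad|x/f(1)|\le|q|_1\,(\kappa'/r)^M .
\]
The second inequality of \eqref{Gauss} now gives
\begin{equation}\label{Low}
|\Theta|^{-1}\le\kappa^2(\kappa')^{2L+1}\bar r^M|x|^{N-1}s^{-N-1}\le\kappa^2(\kappa')^{2L+1}s^{-N-1}T^{2L}.
\end{equation}
The proposition follows from \eqref{Up} and \eqref{Low}.
\end{proof}

\subsection{The energy as an average over conjugates}

For a place $v$ of $F$, let $|\cdot|_v$ extend the standard absolute value of $\Q$ below it, and put $w_v=[F_v:\Q_v]/[F:\Q]$. We recall the following facts (see \cite[Chapter 1]{BG}). The weights $w_v$ above each place of $\Q$ add up to $1$. For $b\in F^\times$ one has the product formula $\sum_vw_v\log|b|_v=0$. The height is $\Ht(b)=\prod_v\max(1,|b|_v)^{w_v}$, so that
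\begin{equation}\label{Height}
\sum_vw_v\log T_v=2\log\Ht(x),\qquad T_v:=\max(|x|_v,|x|_v^{-1}).
\end{equation}
For archimedean $v$ we define $j_v>0$ by $j_v(j_v+\ell)=|y|_v$, as in \eqref{j}.

\begin{thm}\label{Mean}
There is an absolute constant $C_1$ such that, for every crossing $(x,y;N,\ell)$ with $x$ algebraic and every $L\ge\max(N+\ell,2)$,
\[
\Big|\,N-2\sum_{v\mid\infty}w_v\min(j_v,L)\Big|\le C_1\frac{L\,(1+\log\Ht(x))}{\log L}.
\]
\end{thm}
\begin{proof}
Put $\mathcal E=L(1+\log\Ht(x))$. The constraint polynomial has integer coefficients, so each embedding $F\to\C$ maps our crossing to a crossing, and $f$ to the corresponding polynomial. By Proposition \ref{Arch} and \eqref{Height},
\[
\sum_{v\mid\infty}w_v\log|\Theta|_v=2\log L\sum_{v\mid\infty}w_v\min(j_v,L)+O(\mathcal E).
\]
The estimates of Mertens and Chebyshev state that $\sum_{p\le L+1}(\log p)/p=\log L+O(1)$ and $\sum_{p\le L+1}\log p=O(L)$. With these, Proposition \ref{Padic} and \eqref{Height} give
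\[
\sum_{v\nmid\infty}w_v\log|\Theta|_v=-N\log L+O(\mathcal E).
\]
The two sums add up to zero by the product formula.
\end{proof}

Notice that the error term does not involve the height of $y$ or the degree of $F$.

%=====================================================
\section{Separation of the degenerate eigenvalues}
%=====================================================

In this section we fix $x,y\in\C^\times$ and $\ell\in\Z_{\ge0}$, and we let the energy vary. Put
\[
\Lambda=\ell+2j=\sqrt{\ell^2+4|y|},\qquad T=\max(|x|,|x|^{-1}).
\]
Let $\mathcal M$ be the set of integers $M\le2\Lambda$ for which $(x,y;M-\ell,\ell)$ is a crossing.

\begin{prop}\label{Sep}
There is an absolute constant $\Lambda_0$ such that the following holds whenever $\Lambda\ge\max(\Lambda_0,T^{100})$.
\begin{enumerate}
\item Distinct elements of $\mathcal M$ differ by at least $\Lambda/|x|$.
\item $\mathcal M$ has at most four elements.
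\end{enumerate}
\end{prop}

For the rest of the section we assume that $\mathcal M\neq\emptyset$, that $T\le\Lambda^{0.01}$ and that $\Lambda$ is large. Every $o(1)$ below is $O(\Lambda^{-c})$ for an absolute constant $c>0$.

Let $\Omega$ be a square root of $\ell^2+4y$ with $\operatorname{Re}\Omega\ge0$. Lemma \ref{Gersh}, applied to one element of $\mathcal M$, gives $k\ge1$ with $|\Omega^2-(2k+\ell)^2|\le4k\rho$ and $|2k+\ell-\Lambda|\le2\rho$. As $|\Omega+2k+\ell|\ge2k$, it follows that
\begin{equation}\label{Omega}
|\Omega-\Lambda|\le4\rho=O(\Lambda^{0.51}).
\end{equation}

\subsection{The Riccati equation on a large circle}

Put $\theta=t\,d/dt$. If $(\phi,\chi)$ solves \eqref{S}, then $m=\chi/\phi$ satisfies $\theta\phi/\phi=N-ym$ and
\begin{equation}\label{Ric}
\theta m=ym^2+(\ell+\beta)m-1-\gamma,\qquad\beta=xt+\frac M{t-1},\quad\gamma=\frac1{t-1}.
\end{equation}
The right-hand side vanishes when $m$ equals
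\[
R(\beta,\gamma)=\frac{2(1+\gamma)}{\ell+\beta+\sqrt{(\ell+\beta)^2+4y(1+\gamma)}}.
\]
Regard $\beta,\gamma$ for a moment as independent variables with $|\beta|\le\Lambda/100$ and $|\gamma|\le1/100$. By \eqref{Omega}, the radicand differs from $\Lambda^2$ by at most $\Lambda^2/25$. With the principal square root, $R$ is therefore holomorphic and $|R|\le3/\Lambda$. On the polydisc of half the size, Cauchy's estimate gives
\begin{equation}\label{dR}
\partial_\beta R=O(\Lambda^{-2}),\qquad\partial_\gamma R=O(\Lambda^{-1}).
\end{equation}
Put $r=\Lambda^{0.95}$. We now let $M$ in \eqref{Ric} be a complex parameter with $|M|\le r^2$.

\begin{lem}\label{Approx}
There is a function $m_*(t,M)$, holomorphic for $t$ near the circle $|t|=r$ and $|M|\le r^2$, with the following properties on that circle. We have $m_*=R(\beta,\gamma)+O(\Lambda^{-2})$, and $m_*$ satisfies \eqref{Ric} up to an error $O(\exp(-\Lambda^{0.98}))$.
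\end{lem}
\begin{proof}
Let $\|\cdot\|_b$ be the supremum norm on the set where $\big|\log|t/r|\big|\le b$ and $|M|\le r^2$. For $b\le2$ we have $\beta=O(\Lambda^{0.96})$ and $\gamma=O(1/r)$ on this set. Cauchy's estimate in the variable $\log t$ gives $\|\theta U\|_{b-\eta}\le\|U\|_b/\eta$. Define
\[
m_0=R(\beta,\gamma),\qquad m_{n+1}=R(\beta,\gamma+\theta m_n).
\]
Then $\|\theta m_0\|_1\le\|m_0\|_2\le3/\Lambda$. By \eqref{dR}, $\|m_1-m_0\|_1\le C_2\Lambda^{-2}$ for an absolute constant $C_2$. Put $n_*=\lceil\Lambda^{0.98}\rceil$ and $\eta=1/(n_*+1)$. We claim that
\begin{equation}\label{Iter}
\|m_{n+1}-m_n\|_{1-n\eta}\le C_2\Lambda^{-2}e^{-n}\qquad(0\le n\le n_*).
\end{equation}
Assume this for the indices smaller than $n$, where $n\geq1$. Summing the resulting bounds for $\theta(m_{i+1}-m_i)$, we get
\[
\|\theta m_n\|_{1-n\eta}=O(\Lambda^{-1}+\eta^{-1}\Lambda^{-2})=O(\Lambda^{-1}).
\]
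So $m_{n+1}$ is defined on this set, and \eqref{dR} gives
\[
\|m_{n+1}-m_n\|_{1-n\eta}=O\big((\Lambda\eta)^{-1}\big)\,\|m_n-m_{n-1}\|_{1-(n-1)\eta}.
\]
The factor on the right is less than $1/e$ for large $\Lambda$, which proves \eqref{Iter}.

Take $m_*=m_{n_*+1}$. The first property follows by summing \eqref{Iter}. The error in \eqref{Ric} equals $\theta(m_{n_*+1}-m_{n_*})$, which is $O(e^{-n_*})$ on $|t|=r$.
\end{proof}

We define a holomorphic function of $M$ by
\[
G(M)=\frac1{2\pi i}\oint_{|t|=r}m_*(t,M)\frac{dt}t .
\]
Trivial monodromy yields the following quantization condition.

\begin{lem}\label{Quant}
For each $M\in\mathcal M$ there is $n\in\Z$ with $G(M)=n/y+O(\Lambda^{-10})$.
\end{lem}
\begin{proof}
Let $(\phi,\chi)$ be the solution of \eqref{S} which equals $(1,m_*)$ at $t=r$. It is entire by Lemma \ref{Partner}. Follow $\zeta=\chi/\phi-m_*$ along $t=re^{i\vartheta}$, $0\le\vartheta\le2\pi$. As long as $|\zeta|\le\Lambda^{-2}$, we have
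\[
\frac{d\zeta}{d\vartheta}=i\,(2ym_*+\ell+\beta+y\zeta)\,\zeta+O\big(\exp(-\Lambda^{0.98})\big).
\]
Now $2yR(0,0)+\ell=\Omega$ and $|y|\le\Lambda^2/4$. By \eqref{Omega}, \eqref{dR} and Lemma \ref{Approx}, the bracket is $\Lambda+O(\Lambda^{0.96})$. Gronwall's inequality for $e^{-i\Lambda\vartheta}\zeta$, which vanishes at $\vartheta=0$, gives
\[
|\zeta|\le\exp\big(O(\Lambda^{0.96})-\Lambda^{0.98}\big)\le\Lambda^{-10}.
\]
By continuity this bound persists along the whole circle. In particular $\phi$ has no zero there, because $\phi$ and $\chi$ cannot vanish together at an ordinary point. The mean of $\theta\phi/\phi=N-y\chi/\phi$ over the circle is the winding number of $\phi$, which is an integer. Hence $y$ times the mean of $m_*+\zeta$ is an integer.
\end{proof}

\subsection{Dependence on the energy}

By Lemma \ref{Approx} and \eqref{dR}, $m_*=R(xt+M/t,0)+O(1/(\Lambda r))$ on the circle. Taking the mean, we get
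\[
G(M)=\sum_{k\ge0}\frac{\partial_\beta^{2k}R(0,0)}{k!^2}(xM)^k+O\Big(\frac1{\Lambda r}\Big)\qquad(|M|\le r^2).
\]
Thus, for $|s|\le\Lambda^{-0.12}$,
\begin{equation}\label{Gamma}
\Gamma(s):=\frac\Omega2\Big\{G\Big(\frac{\Omega^2s}x\Big)-G(0)\Big\}=\sum_{k\ge1}a_ks^k+O(1/r),
\end{equation}
where $a_k=\Omega^{2k+1}\partial_\beta^{2k}R(0,0)/(2\,k!^2)$ and $|a_k|^{1/k}=O(1)$. The coefficients are read off from
\[
\partial_\beta^2R(\beta,0)=2(\Omega^2+2\ell\beta+\beta^2)^{-3/2}.
\]
Put $\nu=\ell^2/\Lambda^2\in[0,1]$, so that $\ell^2/\Omega^2=\nu+o(1)$. We find $a_1=1$ and, up to $o(1)$,
\[
a_2=\tfrac34(5\nu-1),\quad a_3=\tfrac54(21\nu^2-14\nu+1),\quad a_4=\tfrac{35}{64}(429\nu^3-495\nu^2+135\nu-5).
\]

\begin{lem}\label{Inverse}
The function $\Gamma$ is injective on $|s|\le\Lambda^{-1/2}$, and its inverse $\Psi$ is defined on the disc $|\xi|\le\frac12\Lambda^{-1/2}$. On this disc $\Psi'=1+o(1)$. Moreover, there are $k\in\{3,4\}$ and $b\in\R$ with $\frac1{50}\le|b|\le25$ such that $\Psi^{(k)}/k!=b+o(1)$ on the disc.
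\end{lem}
\begin{proof}
Apply Cauchy's estimate to the holomorphic error term in \eqref{Gamma}. Since $\Lambda^{0.48}/r=o(1)$, we obtain $\Gamma^{(k)}(s)=k!\,a_k+o(1)$ for $1\le k\le4$ and $|s|\le\Lambda^{-1/2}$. In particular $\Gamma'=1+o(1)$. As $\Gamma(0)=0$, this gives the injectivity and, by Rouch\'e's theorem, the domain of $\Psi$.

The formulas for the derivatives of an inverse function give $\Psi'=1+o(1)$ and, up to $o(1)$,
\begin{align*}
\Psi'''/3!&=2a_2^2-a_3=\tfrac18(15\nu^2+50\nu-1),\\
\Psi''''/4!&=-5a_2^3+5a_2a_3-a_4=-\tfrac5{32}(39\nu^3-15\nu^2+105\nu-1).
\end{align*}
If $\nu\le\frac1{60}$, the first polynomial lies in $[-\frac18,-\frac1{50}]$. If $\frac1{60}\le\nu\le1$, the second lies in $[-25,-\frac5{64}]$, because the cubic in brackets is at least $90\nu-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Sep}]
Let $M_0,M_1,\dots$ be the elements of $\mathcal M$, and let $n_0,n_1,\dots$ be the integers of Lemma \ref{Quant}. Put $\xi_i=\frac\Omega2(n_i/y-G(0))$. Then
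\[
\xi_i=\Gamma(xM_i/\Omega^2)+O(\Lambda^{-9})=O(\Lambda^{-0.99}).
\]
By Lemma \ref{Inverse},
\begin{equation}\label{Mi}
M_i=\frac{\Omega^2}x\Psi(\xi_i)+O(\Lambda^{-6}).
\end{equation}
For $i\ne i'$ it follows that
\[
M_i-M_{i'}=\frac{\Omega^3}{2xy}(n_i-n_{i'})(1+o(1))+O(\Lambda^{-6}).
\]
The left-hand side is a non-zero integer. Hence $n_i\ne n_{i'}$, and
\begin{equation}\label{ni}
1\le|n_i-n_{i'}|\le\frac{4|xy|}{\Lambda^3}|M_i-M_{i'}| .
\end{equation}
Since $4|y|\le\Lambda^2$, this proves (1).

Suppose now that $\mathcal M$ has at least five elements. As $|M_i-M_{i'}|\le2\Lambda$, \eqref{ni} gives $|n_i-n_{i'}|\le2T$ and $|y|\ge\Lambda^2/(8T)$. Thus $1/\Lambda\le|\Omega/2y|\le5T/\Lambda$. With $k$ and $b$ as in Lemma \ref{Inverse}, consider the divided difference
\[
D=\sum_{i=0}^kM_i\prod_{\substack{0\le i'\le k\\ i'\ne i}}(n_i-n_{i'})^{-1}.
\]
It is a rational number whose denominator divides $\prod_{0\le i<i'\le k}|n_i-n_{i'}|\le(2T)^{10}$.

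On the other hand, by the Hermite--Genocchi formula, a $k$-th divided difference of $\Psi$ is an average of $\Psi^{(k)}/k!$ over the convex hull of the nodes. So \eqref{Mi} yields
\[
D=\frac{\Omega^2}x\Big(\frac\Omega{2y}\Big)^k\big(b+o(1)\big)+O(\Lambda^{-6}).
\]
The first term has modulus at least a constant multiple of $T^{-1}\Lambda^{-2}$, and it is $O(T^5/\Lambda)$. Hence $D\ne0$, and
\[
(2T)^{-10}\le|D|=O(T^5/\Lambda).
\]
This contradicts $T\le\Lambda^{0.01}$ for large $\Lambda$, and (2) follows.
\end{proof}

%=====================================================
\section{The number of degenerate eigenvalues}
%=====================================================

We now combine Theorem \ref{Mean} with Proposition \ref{Sep}.

\begin{thm}\label{Main}
There is an effectively computable absolute constant $C\ge2$ with the following property. Let $g,\Delta>0$ and $\epsilon\in\R$. If $g$ or $\Delta$ is transcendental, then $\HR$ has at most one degenerate eigenvalue. If $g$ is algebraic, put $K=(2\Ht(4g^2))^C$. Then the following hold.
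\begin{enumerate}
\item If some degenerate eigenvalue $\lambda$ satisfies $\lambda+g^2+|\epsilon|>K$, then $\HR$ has at most four degenerate eigenvalues.
\item If some degenerate eigenvalue $\lambda$ satisfies $\lambda+g^2+|\epsilon|>e^K$, then it is the only one.
\item In every case, $\HR$ has at most $K$ degenerate eigenvalues.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $\epsilon\ge0$ and that a degenerate eigenvalue exists. By Proposition \ref{Deg}, the degenerate eigenvalues correspond to the crossings $(x,y;N,\ell)$, and $\lambda+g^2+\epsilon=N+\ell$. If $x$ is transcendental, Lemma \ref{Trans} applies. Otherwise $x$ and $y$ are both algebraic. We assume this from now on, and we put $B=1+\log\Ht(x)$. Note that $e^B\le(2\Ht(x))^2$.

Let $\mathcal N$ be any finite non-empty set of integers $N$ for which $(x,y;N,\ell)$ is a crossing. Put $L=\ell+\max\mathcal N$ and suppose that $L>K$. If $C$ is large enough, then
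\[
\log L\ge4C_1B,\qquad L/2\ge\max(\Lambda_0,e^{4000B}).
\]

We first choose a conjugate of the parameters. Theorem \ref{Mean}, applied to $N=\max\mathcal N$, gives
\[
\sum_{v\mid\infty}w_v\big(\ell+2\min(j_v,L)\big)\ge\tfrac34L .
\]
Each bracket is at most $3L$. So the total weight $w$ of the archimedean places with $\ell+2j_v\ge L/2$ satisfies $3w+\frac12(1-w)\ge\frac34$, that is, $w\ge\frac1{10}$. By \eqref{Height}, the archimedean places with $T_v>e^{40B}$ have total weight at most $\frac1{20}$. Hence there is an embedding $F\to\C$ for which
\[
\Lambda\ge L/2,\qquad T\le e^{40B}.
\]
Proposition \ref{Sep} applies to the images of $x$ and $y$ under this embedding, and $\ell+\mathcal N\subset\mathcal M$. Therefore $\mathcal N$ has at most four elements. This proves (1).

Suppose that $\mathcal N$ contains two elements $N<N'$. By Proposition \ref{Sep} (1),
\[
N'-N\ge\tfrac12Le^{-40B}.
\]
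Now apply Theorem \ref{Mean} to $N$ and to $N'$ with the same $L$. The sum over the places is the same in both cases, since $j_v$ depends only on $y$ and $\ell$. Hence
\[
N'-N\le2C_1LB/\log L .
\]
It follows that $\log L\le4C_1Be^{40B}$, which is at most $K$ if $C$ is large enough. This proves (2).

Finally, either (1) applies and $4\le K$, or all the positive integers $N+\ell$ are at most $K$. This gives (3).
\end{proof}

\begin{thm}\label{Northcott}
For every $H_0\ge1$ there are only finitely many triples $(g,\Delta,\epsilon)$, with $g,\Delta>0$, $g$ algebraic and $\Ht(4g^2)\le H_0$, for which $\HR$ has more than one degenerate eigenvalue. For every fixed $g>0$, the Hamiltonian $\HR$ has at most one degenerate eigenvalue for all but finitely many $(\Delta,\epsilon)\in\R_{>0}\times\R$.
\end{thm}
\begin{proof}
Such a triple gives crossings $(x,y;N,\ell)$ and $(x,y;N',\ell)$ with $N<N'$ and $\ell=2|\epsilon|$. By Theorem \ref{Main} (2), $N'+\ell\le\exp((2H_0)^C)$. This leaves finitely many $(N,N',\ell)$, and each of them allows finitely many $(x,y)$ by Lemma \ref{Trans}. The second assertion follows from the first if $g$ is algebraic, and from Theorem \ref{Main} if $g$ is transcendental.
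\end{proof}

We may also fix $g$ and $\Delta$ and draw the spectral graph against the bias. That entire graph has only finitely many level crossings.

\begin{cor}
For fixed $g,\Delta>0$, there are only finitely many $(\epsilon,\lambda)\in\R^2$ such that $\lambda$ is a degenerate eigenvalue of $\HR$.
\end{cor}
\begin{proof}
By Lemma \ref{Trans} we may assume that $x$ and $y$ are algebraic. In this proof the implied constants depend on them. For a crossing, Lemma \ref{Gersh} gives $\ell\le|y|+\rho=O(\sqrt N)$. Since $j_v\le|y|_v^{1/2}$, Theorem \ref{Mean} with $L=N+\ell+1$ gives $N=O(N/\log(N+1))$. Hence $N$ and $\ell$ are bounded.
\end{proof}

\begin{rem}\label{Sharp}
The bound ``one'' in Theorem \ref{Northcott} is sharp for every $g$. Indeed, $P^{(1,\ell/2)}_1=x+y-1-\ell$, so each integer $\ell>4g^2-1$ gives a crossing at $\Delta^2=1+\ell-4g^2$.

The exceptions cannot be dispensed with, even for rational $g^2$. Let $y$ be a positive integer, and put
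\[
x=\tfrac12(y+3)(y+4),\qquad\ell=x+y-1 .
\]
Then $d_k=-(k-1)(k+y)/k$ in \eqref{Rec}, so $d_1=0$ and $d_3d_4=x$. The first equality gives a crossing with $N=1$. For $N=4$ we get $u_2=0$, $xu_4=d_3u_3$ and $xu_5=d_4u_4-u_3=0$, which gives a second crossing. For instance, when $(g^2,\Delta,\epsilon)=(\frac52,1,5)$, both $\frac72$ and $\frac{13}2$ are degenerate eigenvalues.

In this family $\ell\ge\Ht(x)$. So the threshold in Theorem \ref{Main} (2) must grow at least linearly with the height.
\end{rem}

\begin{prob}
Is the number of degenerate eigenvalues of $\HR$ bounded by an absolute constant? For $\epsilon=0$ the bound suggested in \cite{KR} is two. By Theorem \ref{Main}, the first question is reduced to algebraic parameters for which every degenerate eigenvalue satisfies $\lambda+g^2+|\epsilon|\le(2\Ht(4g^2))^C$. In that range the error term of Theorem \ref{Mean} is no longer small compared with the main term, and our argument does not decide the question.
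\end{prob}

\begin{thebibliography}{99}
\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge Univ. Press, 2006.
\bibitem{Braak} D.~Braak, Integrability of the Rabi model, \emph{Phys. Rev. Lett.} {\bf 107} (2011), 100401.
\bibitem{Deng} Z.~Deng, A proof of the common root conjecture for Legendre polynomials, arXiv:2609.22330.
\bibitem{DGS} B.~Dwork, G.~Gerotto and F.~J.~Sullivan, \emph{An Introduction to $G$-Functions}, Princeton Univ. Press, 1994.
\bibitem{KM} B.~Kadets and D.~Mangoubi, Root sharing and $2$-adic interpolation for Legendre polynomials, arXiv:2611.09312.
\bibitem{KRW} K.~Kimoto, C.~Reyes-Bustos and M.~Wakayama, Determinant expressions of constraint polynomials and the spectrum of the asymmetric quantum Rabi model, \emph{Int. Math. Res. Not.} (2021), no.~12, 9458--9544.
\bibitem{KD} M.~Kollar and A.~Dutta, The hidden symmetry operators of the asymmetric quantum Rabi model and its two-photon and two-mode variants in closed form, arXiv:2611.12859.
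\bibitem{KR} R.~Kumar and Z.~Rudnick, The density conjecture for Juddian points for the quantum Rabi model, arXiv:2501.12105.
\bibitem{Kus} M.~Ku\'s, On the spectrum of a two-level system, \emph{J. Math. Phys.} {\bf 26} (1985), 2792--2795.
\bibitem{LB} Z.-M.~Li and M.~T.~Batchelor, Algebraic equations for the exceptional eigenspectrum of the generalized Rabi model, \emph{J. Phys. A} {\bf 48} (2015), 454005.
\bibitem{Li} Z.-M.~Li, Z.-C.~Liu, L.-J.~Li, X.~Zou, J.-X.~Fu, X.~Lu and M.~T.~Batchelor, Revealing the hidden symmetry of the asymmetric quantum Rabi model, arXiv:2611.28677.
\bibitem{MBB} V.~V.~Mangazeev, M.~T.~Batchelor and V.~V.~Bazhanov, The hidden symmetry of the asymmetric quantum Rabi model, \emph{J. Phys. A} {\bf 54} (2021), 12LT01.
\bibitem{MV} E.~Mukhin and A.~Varchenko, Critical points of master functions and flag varieties, \emph{Commun. Contemp. Math.} {\bf 6} (2004), 111--163.
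\bibitem{N} A.~I.~Neishtadt, The separation of motions in systems with rapidly rotating phase, \emph{J. Appl. Math. Mech.} {\bf 48} (1984), 133--139.
\bibitem{RBW} C.~Reyes-Bustos, D.~Braak and M.~Wakayama, Remarks on the hidden symmetry of the asymmetric quantum Rabi model, \emph{J. Phys. A} {\bf 54} (2021), 285202.
\bibitem{W} M.~Wakayama, Symmetry of asymmetric quantum Rabi models, \emph{J. Phys. A} {\bf 50} (2017), 174001; arXiv:1701.03888.
\end{thebibliography}

\end{document}
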